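\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Sharp unitarity limit of three-body loss in a $p$-wave interacting Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We theoretically determine the largest three-body loss coefficient $L_3$ allowed near a $p$-wave resonance in a single-component Fermi gas. Measurements in this regime have been expressed as $L_3=36\sqrt3\pi^2\lambda\hbar^5/[m^3(k_{\rm B}T)^2]$, with $\lambda\le1$ taken as the unitarity limit. For pair forces of finite range, we prove that the maximum over all causal short-range loss mechanisms, with every partial wave included, is instead $\lambda=3e^{-E_b/k_{\rm B}T}$, where $E_b$ is the energy of the quasibound dimer. The correction is $O(\sqrt T\ln^2T)$ at fixed $E_b/k_{\rm B}T$, and the result extends to a resonance with orbital splitting. The proof combines a causality sum rule with a low-energy solution of the Faddeev equations. A matched absorber attains the limit, and an energy-independent one reaches more than 89\% of it.
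\end{abstract}

\maketitle

Resonant interactions can drive collision rates up to a ceiling fixed by the conservation of probability. The best known three-body example is the unitary Bose gas, whose loss coefficient falls as the inverse square of the temperature~\cite{rem,fletcher}. For identical fermions, Suno, Esry, and Greene obtained the corresponding ceiling for a single partial wave~\cite{suno}. Waseem \textit{et al.}~\cite{waseem} then observed that the loss of spin-polarized $^6$Li saturates near a $p$-wave Feshbach resonance. They described the plateau by
\begin{equation}
L_3=\lambda\,\frac{36\sqrt3\,\pi^2\hbar^5}{m^3(k_{\rm B}T)^2},
\label{unit}
\end{equation}
where $\dot n=-L_3n^3$ for atoms of mass $m$ and density $n$. They took $\lambda=1$ as the upper bound and measured $\lambda=0.09\pm0.02$.

A resonance with scattering volume $V<0$ and effective range $k_{\rm e}$ supports a quasibound dimer at $E_b=\hbar^2k_{\rm res}^2/m$, where $k_{\rm res}=1/\sqrt{|V|k_{\rm e}}$. The observed plateau began at $k_T/k_{\rm res}\approx1$, with $k_T^2=3mk_{\rm B}T/(2\hbar^2)$. Later experiments were analyzed with a cascade model, in which thermally populated dimers relax at a fitted atom-dimer rate~\cite{li,cascade,welz}. Recent work has resolved the orbital components of the resonance~\cite{liu}. Microscopic theories have treated selected partial waves for given short-range forces~\cite{jona,schmidt,chen}. These works do not give an upper limit on the measured $L_3$. Infinitely many three-body channels are open, and a trimer resonance can raise the loss probability in any of them, so adding the single-channel limits gives infinity.

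In this paper, we derive the limit for the sum over all channels and show that it is attained. Its leading term is what the cascade model would give if the $s$-wave atom-dimer relaxation saturated unitarity at every energy. We prove that no short-range mechanism can do better, whether through other partial waves or through direct recombination below $E_b$. The reason is that causality restricts the energy range over which a channel behind a barrier can absorb. This idea underlies Wigner's bound~\cite{wigner}, the Bode-Fano limit of circuit theory~\cite{fano}, and the power-bandwidth limits of optics~\cite{shim}, and we adapt it to the three-body continuum.

We consider three identical fermions in their center-of-mass frame. The pair potential $v=v_0+\xi_1v_1+\xi_2v_2$ is real, smooth, and zero for separations $r>r_0$. The central potential $v_0$ has a $p$-wave bound state at zero energy and no other odd-parity state at or below zero. The central term $v_1$ represents the magnetic detuning, and the even, axially symmetric term $v_2$ represents the orbital splitting. They move the three real $p$ orbitals to energies $E_1=E_2$ and $E_3$, which we use as parameters in place of $\xi_1,\xi_2$. We take all $E_\nu>0$ and set $E_b=\max E_\nu$.

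Deep dimers and three-body forces enter through an optical potential $\Sigma(z)$~\cite{feshbach}. It acts only for $\rho<R$, where $\rho^2=\frac23\sum_{i<j}r_{ij}^2$. Causality and the absence of gain require that the bounded operator $\Sigma(z)$ be analytic for ${\rm Im}\,z>0$, with
\begin{equation}
\Gamma(z)\equiv-{\rm Im}\,\Sigma(z)\ge0 .
\end{equation}
It may be nonlocal, anisotropic, and arbitrarily strong, and it may contain any number of trimer resonances. We assume only what is needed to define $L_3$, namely that its boundary values and the scattering states exist at almost every real energy.

Let $\mathcal N(E)$ be the loss probability at energy $E$, summed over all incoming channels. In a dilute thermal gas, the event rate per volume is $3^{3/2}n^3(2\pi\hbar^2/mk_{\rm B}T)^3\int\mathcal Ne^{-E/k_{\rm B}T}dE/(2\pi\hbar)$. Each event removes three atoms, which gives Eq.~(\ref{unit}) with
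\begin{equation}
\lambda=\frac1{k_{\rm B}T}\int_0^\infty\mathcal N(E)\,e^{-E/k_{\rm B}T}dE .
\label{lam}
\end{equation}

Our main result is that, for sufficiently small $\kappa R$ with $\kappa^2=k_T^2+k_{\rm res}^2$,
\begin{equation}
\Big|\sup_\Sigma\lambda-\sum_{\nu=1}^3e^{-E_\nu/k_{\rm B}T}\Big|
\le C\,\frac{\kappa^3R}{k_T^2}\,\ln^2(\kappa R).
\label{main}
\end{equation}
The constant $C$ depends only on $v_0,v_1,v_2$, and $R$. At fixed $k_T/k_{\rm res}$ the right side vanishes as $k_TR\ln^2(k_TR)$. Without splitting, the limit is therefore
\begin{equation}
\lambda_{\max}=3\exp\!\left(-\frac{3k_{\rm res}^2}{2k_T^2}\right).
\label{lmax}
\end{equation}
Thus $\lambda\le1$ is not a bound for $E_b<k_{\rm B}T\ln3$, and $\lambda=1$ cannot be reached at larger detuning. At resonance, Eq.~(\ref{lmax}) equals the limit for one channel of total angular momentum one~\cite{suno}. Away from resonance, it depends on the same ratio $k_T/k_{\rm res}$ that was identified experimentally in Ref.~\cite{waseem}.

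We begin the proof with two exact inequalities. We set $\hbar=m=k_{\rm B}=R=1$, and $\lesssim$ hides constants independent of $\Sigma$, $T$, and $E_\nu$. Let $H$ contain the kinetic energy, the pair potentials, and a smooth real potential $U(\rho)$ supported in $\rho\le1$. We choose $U$ below and subtract it from $\Sigma$, which leaves the class of allowed $\Sigma$ unchanged. Let $\chi$ restrict to $\rho<2$, and define
\begin{gather}
G=(z-H)^{-1},\qquad g=\chi G\chi,\nonumber\\
\Omega=(1-g\Sigma)^{-1},\qquad\mathcal T=\Sigma\Omega .
\end{gather}
For $E>0$, the boundary value of $g$ exists and the scattering states of $H$ are complete~\cite{pss,ss}. Hence
\begin{equation}
W(E)\equiv-{\rm Im}\,g(E+i0)=AA^\dagger ,
\end{equation}
where $A$ maps an incoming channel to $\sqrt\pi$ times its energy-normalized scattering state, restricted by $\chi$.

Each channel carries flux $1/2\pi$, and a wave $\Psi$ is absorbed at the rate $2\langle\Psi|\Gamma|\Psi\rangle$. Therefore $\mathcal N={\rm Tr}\,\mathcal L$ with $\mathcal L=4A^\dagger\Omega^\dagger\Gamma\Omega A$. Writing $\mathcal T=\Omega^\dagger\Sigma\Omega-\mathcal T^\dagger g^\dagger\mathcal T$ gives
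\begin{equation}
M\equiv-{\rm Im}\,\mathcal T=\Omega^\dagger\Gamma\Omega+\mathcal T^\dagger(-{\rm Im}\,g)\mathcal T .
\label{opt}
\end{equation}
It follows that $\mathcal L\le4A^\dagger MA$, and that $\mathcal L=1-S^\dagger S\le1$ with $S=1-2iA^\dagger\mathcal TA$. For any subspace $\mathcal S$ of channels with codimension $N_0$, we obtain the first inequality,
\begin{equation}
\mathcal N\le N_0+4\,{\rm Tr}_{\mathcal S}\,A^\dagger MA .
\label{rank}
\end{equation}

For the second, take $z=E'+i\eta$ and any $F$ in the domain of $H$. Put $y=\mathcal T\chi F$ and $x=\langle F|M(z)|F\rangle$. Since $-{\rm Im}\,G=\eta G^\dagger G$, Eq.~(\ref{opt}) gives $x\ge\eta\|Gy\|^2$. On the other hand,
\[
x\le|\langle F|y\rangle|=|\langle(z^*-H)F|Gy\rangle|\le\|(H-z)F\|\,\|Gy\| .
\]
Thus $x\le\|(H-z)F\|^2/\eta$. As a function of $z$, $x$ is harmonic and nonnegative, so it is at least the Poisson integral of its boundary values. The Poisson kernel is at least $1/(2\pi\eta)$ for $|E-E'|\le\eta$. This yields the sum rule
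\begin{equation}
\int_{E'-\eta}^{E'+\eta}\!\langle F|M(E)|F\rangle\,dE\le2\pi\|(H-E'-i\eta)F\|^2 .
\label{sum}
\end{equation}
The right side does not contain $\Sigma$. The left side involves $F$ only in $\rho<1$, so we may continue $F$ outside as we wish.

We also need two low-energy properties of $H$, which we derive after using them. Let $s=|z|+E_b$ be small, with ${\rm Im}\,z\ge0$. Let $\epsilon_\nu=E_\nu-iE_\nu^{3/2}/k_{\rm e}+O(E_b^2)$ be the dimer poles. We call $z=E_\nu=0$ the base point, and write $g_0$ for $g$ there. The first property is the norm expansion
\begin{equation}
g(z)=g_0+\sum_\nu\sqrt{\epsilon_\nu-z}\,|\Phi_\nu\rangle\langle\Phi_\nu|+O(s\ln^2s).
\label{gA}
\end{equation}
The real functions $\Phi_\nu$ solve $H\Phi_\nu=0$ at the base point, transform as a vector, and do not vanish identically in $\rho<1$. The second property is
\begin{equation}
\langle f|W(E)|f\rangle\lesssim s^{3/2}\|f\|^2\quad\text{if all }\langle\Phi_\nu|f\rangle=0 .
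\label{gB}
\end{equation}

To prove the upper bound, choose real functions $\ell_\nu$ supported in $\rho<1$ that transform as a vector and satisfy $\langle\ell_\nu|\Phi_{\nu'}\rangle=\delta_{\nu\nu'}$. Reflection symmetry gives $\langle\ell_\nu|g|\ell_{\nu'}\rangle=\gamma_\nu\delta_{\nu\nu'}$. Put $w_\nu=-{\rm Im}\,\gamma_\nu=\|A^\dagger\ell_\nu\|^2$ and $\Delta=E_b^{3/2}$. By Eq.~(\ref{gA}), for $|E-E_\nu|\le4E_b$,
\begin{align}
w_\nu&\ge\tfrac12\sqrt{E-E_\nu},&&E\ge E_\nu+\Delta,\label{wup}\\
w_\nu&\lesssim\frac{\Delta}{\sqrt{E_\nu-E}}+E_b\ln^2E_b,&&E\le E_\nu-\Delta.\label{wdown}
\end{align}
We decompose
\begin{equation}
A=\sum_\nu|\Phi_\nu\rangle\langle\ell_\nu|A+A_\perp .
\label{dec}
\end{equation}
For any $f$, the function $f-\sum_\nu\ell_\nu\langle\Phi_\nu|f\rangle$ is orthogonal to all $\Phi_\nu$. Equation~(\ref{gB}) therefore gives $\|A_\perp\|^2\lesssim s^{3/2}$.

This bound must be summed over infinitely many channels. For a unit channel vector $c$, the function $(H-E)A_\perp c$ is smooth and of order $s^{5/4}$ in $\rho<2$, because $w_\nu\lesssim\sqrt s$. Let $\zeta$ be a smooth cutoff equal to one for $\rho\le1$ and zero for $\rho\ge3/2$. Let $\hat\omega$ be the six-dimensional oscillator Hamiltonian, with antisymmetric eigenfunctions $e_j$ and eigenvalues $\omega_j\sim j^{1/6}$. Interior elliptic regularity gives $\|\hat\omega^8\zeta A_\perp\|^2\lesssim s^{3/2}$. Hence ${\rm Tr}\,A_\perp^\dagger MA_\perp\lesssim s^{3/2}Z(E)$, where
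\begin{equation}
Z(E)=\sum_{j\ge1}j\,\omega_j^{-16}\langle e_j|M(E)|e_j\rangle .
\end{equation}
We apply Eq.~(\ref{sum}) with $F=e_j$ and $\eta=1$. Since $\sum_jj\omega_j^{-14}$ converges,
\begin{equation}
\int_{E'-1}^{E'+1}Z(E)\,dE\lesssim(1+E')^2 .
\label{Z}
\end{equation}

Call the orbital $\nu$ open if $E>E_\nu-\Delta$ and closed otherwise. In Eq.~(\ref{rank}), take $\mathcal S$ orthogonal to $A^\dagger\ell_\nu$ for all open $\nu$. With $N_0(E)$ open orbitals, Eq.~(\ref{dec}) gives
\begin{equation}
\mathcal N-N_0\lesssim s^{3/2}Z+\sum_{\nu\ \rm closed}w_\nu\langle\Phi_\nu|M|\Phi_\nu\rangle .
\label{three}
\end{equation}
In the average (\ref{lam}), $N_0$ contributes at most $\sum_\nu e^{-E_\nu/T}+3\Delta/T$. By Eq.~(\ref{Z}), the term containing $Z$ contributes $O[(T+E_b)^{3/2}/T]$.

The last term of Eq.~(\ref{three}) describes recombination below the dimer energy. To bound it, we continue $\Phi_\nu$ outward as a wave packet just above that energy,
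\begin{equation}
F_\nu=\frac\pi\eta\int_{E_\nu+\eta}^{E_\nu+2\eta}\frac{\delta(E-H)\ell_\nu}{w_\nu(E)}\,dE,
\end{equation}
with $\Delta\le\eta\le2E_b$. Equation~(\ref{wup}) gives $\|F_\nu\|^2\lesssim\eta^{-3/2}$, so $\|(H-E_\nu-i\eta)F_\nu\|^2\lesssim\sqrt\eta$. By Eq.~(\ref{dec}), $\chi F_\nu=\Phi_\nu+f_\nu$, where $f_\nu$ is the average of $A_\perp A^\dagger\ell_\nu/w_\nu$ over the same interval. Thus $\|\hat\omega\zeta f_\nu\|^2\lesssim\Delta/\sqrt\eta\le\sqrt\eta$. Applying Eq.~(\ref{sum}) to $F_\nu$ with half-width $\eta$, and to $\zeta f_\nu$ with half-width one, we find
\begin{equation}
\int_{E_\nu-\eta}^{E_\nu+\eta}\langle\Phi_\nu|M|\Phi_\nu\rangle\,dE\lesssim\sqrt\eta .
\label{phi}
\end{equation}
Now cover the closed region by the intervals $\eta/2\le E_\nu-E\le\eta$ with $\eta=2\Delta,4\Delta,\dots$. By Eqs.~(\ref{wdown}) and (\ref{phi}), each adds $O(\Delta+\sqrt\eta\,E_b\ln^2E_b)$ to $\int\mathcal N\,dE$. There are $O(|\ln E_b|)$ intervals, so the contribution to $\lambda$ is $O(E_b^{3/2}\ln^2E_b/T)$.

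Above the fixed energy up to which Eqs.~(\ref{gA}) and (\ref{gB}) hold, a crude estimate suffices. Elliptic regularity gives $\|\hat\omega^8\zeta A\|^2\lesssim(1+E)^{16}\|W\|$. Let $\mathcal S$ consist of the channel vectors $c$ for which the first $\lceil\|W\|\rceil$ oscillator coefficients of $\zeta Ac$ vanish. The factor $j$ in $Z$ exceeds $\|W\|$ for all remaining coefficients, so Eq.~(\ref{rank}) gives
\[
\mathcal N\lesssim1+\|W\|+(1+E)^{16}Z .
\]
The integral of $\|W\|$ up to $E$ is bounded by the integrated local density of states, which is $O[(1+E)^3]$ for bounded potentials. With Eq.~(\ref{Z}), these energies contribute to $\lambda$ an amount exponentially small in $1/T$, uniformly in $\Sigma$. Adding the contributions proves the upper bound in Eq.~(\ref{main}).

Next, we show that the limit is attained. Take $\Sigma=\sum_\nu|\ell_\nu\rangle\langle\ell_\nu|/h_\nu(z)$, which is allowed if $h_\nu$ is analytic with ${\rm Im}\,h_\nu>0$. The scattering equation is then algebraic and gives
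\begin{equation}
\mathcal N=\sum_\nu\frac{4w_\nu\,{\rm Im}\,h_\nu}{|h_\nu-\gamma_\nu|^2}.
\label{rank3}
\end{equation}
Let $\gamma_0=\langle\ell_\nu|g_0|\ell_\nu\rangle$, which is real. The choice $h_\nu=2\gamma_0-\gamma_\nu(z)$ is the analog of impedance matching, and each term becomes $w_\nu^2/|\gamma_\nu-\gamma_0|^2$. Put $\Delta'=(T+E_b)^{3/2}$. For $E-E_\nu\ge\Delta'$ and small $s$, Eq.~(\ref{gA}) shows that this term falls short of one by at most a constant times
\[
\frac{\Delta'^2}{(E-E_\nu)^2}+\frac{s^2\ln^4s}{E-E_\nu}.
\]
Hence $\lambda\ge\sum_\nu e^{-E_\nu/T}-O(\Delta'/T)$, which is the lower bound in Eq.~(\ref{main}). This absorber does not depend on $T$.

An ordinary energy-independent absorber comes close. For $h_\nu=\gamma_0+i\sqrt{E_*}$ with $E_*\propto T$, each term of Eq.~(\ref{rank3}) tends to ${\rm sech}^2\{\frac14\ln[(E-E_\nu)/E_*]\}$ above $E_\nu$, as $T\to0$ at fixed $E_\nu/T$. The thermal variance of $\ln(E-E_\nu)$ is $\pi^2/6$. We set $\ln E_*$ equal to its mean and use ${\rm sech}^2x\ge1-x^2$. This absorber reaches at least the fraction $1-\pi^2/96\approx0.897$ of the limit, and gives $\lambda\ge2.69$ at resonance.

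We now derive Eqs.~(\ref{gA}) and (\ref{gB}) from the Faddeev equations~\cite{faddeev}. Let $\mathbf r$ be the separation of atoms 1 and 2, and $\mathbf q$ the momentum of atom 3. Let $\Pi$ be the sum of the two cyclic permutations, and $G_0$ the free resolvent. For $\Psi=Gf$ with $f=\chi f$, define the sources $\sigma_2=v\Psi$ and $\sigma_3=f+U\Psi$, so that $\Psi=G_0[(1+\Pi)\sigma_2+\sigma_3]$. Define the amplitudes $\alpha_2=G_0(\Pi\sigma_2+\sigma_3)$, restricted to $r<r_0$, and $\alpha_3=\chi\Psi=gf$. In two-component form,
\begin{equation}
\alpha=X\sigma,\qquad\sigma=(0,f)+D\alpha .
\label{fad}
\end{equation}
Here $D={\rm diag}(t,U)$, and $t$ is the pair $T$ matrix at energy $\epsilon=z-3\mathbf q^2/4$. Both $X$ and $D$ are symmetric under the bilinear form $(\alpha,\sigma)=3\int\alpha_2\sigma_2+\int\alpha_3\sigma_3$, written in position space.

With measure $d^3p/(2\pi)^3$, the pair block of $X$ has the kernel
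\begin{equation}
\frac{2\sin[(\mathbf p+\mathbf q/2)\cdot\mathbf r]\,\sin[(\mathbf q+\mathbf p/2)\cdot\mathbf r']}{\mathbf p^2+\mathbf q^2+\mathbf p\cdot\mathbf q-z}.
\label{X}
\end{equation}
The sines come from Fermi statistics and cancel the singularity at small momenta. The other blocks contain the free pair resolvent on odd functions, or the free six-dimensional resolvent, between bounded regions. Their first nonanalytic terms are $\epsilon^{3/2}$ and $z^2\ln z$. They are therefore Lipschitz in $\mathbf q$ and affine in $z$ up to $O(|z|^{3/2})$.

On odd functions in $r<r_0$, the free pair resolvent is entire in $k=\sqrt\epsilon$ and has no linear term. Projecting on the normalized zero-energy states $\varphi_\nu$ gives the standard threshold form~\cite{klaus}
\begin{gather}
t=\sum_\nu\frac{|u_\nu\rangle\langle u_\nu|}{d_\nu}+t_{\rm reg},\nonumber\\
d_\nu=\epsilon-E_\nu+\frac{ik^3}{k_{\rm e}}+O[(|\epsilon|+E_b)^2].
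\end{gather}
Here $u_\nu=v_0\varphi_\nu+O(|\epsilon|+E_b)$, the bra is a transpose, and $u_\nu,d_\nu,t_{\rm reg}$ are analytic in $k$ and the potential parameters. Factoring out the two small zeros of $d_\nu$ in $k$ shows that $d_\nu=(\epsilon-\epsilon_\nu)[1+O(\sqrt{|\epsilon|+E_b})]$ for ${\rm Im}\,\epsilon\ge0$.

To reach real positive energies, we distort the contour~\cite{hs,hunziker}. With $Q=|\mathbf q|$ and $P=|\mathbf p|$, we replace $\mathbf q$ by $\mathbf qe^{-i\theta(Q)}$, and likewise $\mathbf p$. The smooth angle $\theta$ equals $\theta_0$ for $Q<\Lambda/2$ and vanishes for $Q\ge\Lambda$. Both $\theta_0$ and $\Lambda$ are small and fixed, and $s\ll\Lambda^2$. For ${\rm Im}\,z\ge0$, the contour keeps $|d_\nu|\gtrsim Q^2$, and the denominator of Eq.~(\ref{X}) is $\gtrsim P^2+Q^2+|z|$ in modulus. Thus the kernel (\ref{X}) is bounded and $t=O(Q^{-2})$ at small $Q$.

For $Q<\Lambda$, we measure amplitudes by their supremum over $\mathbf q$ and sources by the integral of their norm. We use $L^2$ norms for $Q>\Lambda$ and for all other variables. Then $X$ and $D$ are bounded between these spaces and continuous in norm at the base point. The product $XD$ is compact there. Indeed, the region $P<P_0$ has norm $O(P_0)$. The rest consists of continuous compact-valued kernels and of free resolvents between cutoffs that together confine all three atoms.

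We choose $U$ so that $1-XD$ is invertible at the base point. Write $U=U_0b(\rho)$, with a smooth $b>0$ in $\rho<1$, and first take $U_0\ne0$ imaginary and $\theta_0=0$. Since $X$ and $t$ are then Hermitian, a homogeneous solution of Eq.~(\ref{fad}) must have $\int b|\Psi|^2=0$. By unique continuation~\cite{rs}, a solution of $H\Psi=0$ that vanishes in a ball vanishes everywhere, so $\sigma=0$. The analytic Fredholm theorem now gives invertibility for all $U_0$ outside a discrete set, and we fix a real such value. By continuity, the inverse is uniformly bounded for small $\theta_0$ and $s$.

The distortion does not change $g$ at $z<0$, or $\alpha_2(\mathbf q=0)$ at the base point. Both are analytic in $\theta_0$, and an imaginary $\theta_0$ is only a real change of variables. Continuation in $z$ then gives the physical $g$ up to the real axis.

Take $f$ real and normalized. Let $\alpha,\sigma$ be the solution at the base point, and let $\delta$ denote changes from that point. The symmetry of Eq.~(\ref{fad}) gives the exact identity
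\[
\langle f|\delta g|f\rangle=(\sigma+\delta\sigma,\delta X\sigma)+(\alpha+\delta\alpha,\delta D\alpha).
\]
The bounded inverse gives $\|\delta\alpha\|+\|\delta\sigma\|\lesssim\mathcal E$, where $\mathcal E=\|\delta X\sigma\|+\|\delta D\alpha\|$. Therefore
\begin{equation}
\langle f|\delta g|f\rangle=(\sigma,\delta X\sigma)+(\alpha,\delta D\alpha)+O(\mathcal E^2).
\label{pert}
\end{equation}

We estimate these terms in two regions, separated at $Q^2$ equal to a large constant times $s$. In the inner region we bound each term directly. In the outer region, $t$ is analytic for $|z|$ and $|E_\nu|$ up to a small constant times $Q^2$. By Cauchy's estimate, each order of its Taylor expansion costs a factor $s/Q^2$. The kernel (\ref{X}) behaves in the same way, with $P^2+Q^2$ in place of $Q^2$. This gives
\begin{equation}
\|\delta t\|\lesssim\frac{s}{Q^2(Q^2+s)},\qquad
\|\delta X_{22}\|\lesssim\frac{s}{s+P^2+Q^2}.
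\end{equation}

For general $f$ we have $\sigma_2=O(Q^{-2})$, so $\mathcal E\lesssim\sqrt s$ and $(\sigma,\delta X\sigma)=O(s\ln s)$. At the base point, the kernel (\ref{X}) changes by $O[Q/(P+Q)]$ between $\mathbf q$ and zero. Hence $\alpha_2(\mathbf q)=\alpha_2(0)+O(Q\ln Q)$, and replacing $\alpha_2(\mathbf q)$ by $\alpha_2(0)$ in $(\alpha,\delta D\alpha)$ costs $O(s\ln^2s)$. Replacing $t$ by $\sum_\nu|v_0\varphi_\nu\rangle\langle v_0\varphi_\nu|/(\epsilon-\epsilon_\nu)$ changes $\delta t$ by $O(\sqrt s/Q^2)$ in the inner region and $O(s/Q^3)$ in the outer one. This costs $O(s\ln s)$. Up to $O(s)$, what remains is $\sum_\nu a_\nu^2I_\nu$, with $a_\nu=\langle v_0\varphi_\nu|\alpha_2(0)\rangle$ and
\begin{align}
I_\nu&=3\int\!\frac{d^3q}{(2\pi)^3}\left[\frac1{z-\epsilon_\nu-3q^2/4}+\frac4{3q^2}\right]\nonumber\\
&=\frac2{\sqrt3\,\pi}\sqrt{\epsilon_\nu-z}.
\end{align}
This is Eq.~(\ref{gA}), with $\langle\Phi_\nu|f\rangle=(2/\sqrt3\pi)^{1/2}a_\nu$. By the symmetry of Eq.~(\ref{fad}), $\Phi_\nu$ is proportional to the zero-energy solution with incoming wave $(1+\Pi)\varphi_\nu$, which describes $s$-wave atom-dimer scattering. This solution is real and nonzero, so by unique continuation it cannot vanish throughout $\rho<1$.

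Now suppose that all $a_\nu=0$. Then $\sigma_2=O(Q^{-1}\ln Q)$, and inserting this in $\alpha=X\sigma$ improves the estimates to $\alpha_2(\mathbf q)=\alpha_2(0)+O(Q)$ and $\sigma_2=O(Q^{-1})$. Consequently $\mathcal E=O(s\ln s)$. We subtract from the first two terms of Eq.~(\ref{pert}) their Taylor terms linear in $z$ and the potential parameters, which are now convergent integrals. The integrand left in $(\alpha,\delta D\alpha)$ is $O(s/Q^2)$ in the inner region and $O(s^2/Q^4)$ in the outer one. Both regions contribute $O(s^{3/2})$. The pair block of $(\sigma,\delta X\sigma)$ leaves at most a constant times
\[
\int_{P,Q<\Lambda}\frac{s^2\,d^3p\,d^3q}{PQ(P^2+Q^2)(s+P^2+Q^2)}=O(s^2\ln s),
\]
and the other blocks and larger momenta leave $O(s^{3/2})$. Thus $\langle f|g|f\rangle$ is affine in $z$ and the parameters up to $O(s^{3/2})$. It is real for $z<0$, so the coefficients are real. Taking the imaginary part at $z=E+i0$ proves Eq.~(\ref{gB}) for real $f$, which suffices because $W$ and $\Phi_\nu$ are real. This completes the proof of Eq.~(\ref{main}).

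The same expansion shows how a fixed, smooth loss mechanism compares with the limit. Suppose that $\Sigma$ is Lipschitz near the base point and that $1-g_0\Sigma$ is invertible there. Then $\Omega$ changes by $O(\sqrt s)$, and Eq.~(\ref{dec}) gives $\mathcal N=4\sum_\nu w_\nu\langle\Phi_\nu|\Omega^\dagger\Gamma\Omega|\Phi_\nu\rangle+O(s)$. With our normalization, the matrix element at the base point is $K_\nu/(3\sqrt3\pi)$, where $K_\nu$ is the threshold atom-dimer relaxation rate constant. For $E_b\lesssim k_{\rm B}T$, restoring units,
\begin{equation}
\lambda=\frac{2\sqrt2}{9\sqrt\pi}\,\frac{mk_T}{\hbar}\sum_\nu K_\nu e^{-E_\nu/k_{\rm B}T}+O(T\ln^2T).
\label{casc}
\end{equation}
The leading term has the known cascade form~\cite{li,cascade}, here obtained with a controlled error. Such a mechanism falls below the limit as $\sqrt T$, so it cannot sustain $L_3\propto T^{-2}$ as $T\to0$.

For $^6$Li, the relative magnetic moment quoted in Ref.~\cite{waseem} is $k_{\rm B}\times113~\mu$K/G. A detuning of 15~mG then gives $E_b=k_{\rm B}\times1.7~\mu$K. Neglecting the splitting, Eq.~(\ref{lmax}) gives $\lambda_{\max}=1.3$ at $2.1~\mu$K and $2.1$ at $4.5~\mu$K. The measured $\lambda=0.09$ is about 7\% and 4\% of these values. At 44~mG and $2.1~\mu$K the limit has already dropped to $0.28$. These numbers are leading terms only. The expansion parameter is small, $k_TR\approx0.03$ at $4.5~\mu$K for $R=60$ Bohr radii, but we have not evaluated $C$. We do not predict the value $0.09$, which depends on the short-range dynamics. Our model also omits the long-range tails of the pair force, and the depletion of dimers that occurs at finite density~\cite{welz}.

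In summary, we found the sharp unitarity limit of three-body loss near a $p$-wave resonance. Over all causal short-range loss mechanisms and all partial waves, the largest $\lambda$ in Eq.~(\ref{unit}) is $\sum_\nu e^{-E_\nu/k_{\rm B}T}$, up to a correction that vanishes at low temperature for fixed $E_\nu/k_{\rm B}T$. Only the three $s$-wave atom-dimer channels can stay saturated across a thermal range of energies. This replaces the assumed bound $\lambda\le1$ by a detuning-dependent limit with no fitted parameter, against which orbital-resolved loss measurements can be compared.

\end{document}
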